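\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Rhat}{\widehat R}
\newcommand{\calI}{\mathcal I}
\newcommand{\sfP}{\mathsf P}

\begin{document}

\title[A short proof of property $(T)$ for $EL_n(R)$]
{A short proof of property $(T)$ for noncommutative universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Ershov and
Jaikin-Zapirain that $EL_n(R)$ is a Kazhdan group for all $n\geq 3$ and all
finitely generated rings $R$ with $1$. The main step consists of squaring a sum
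of six projections. The relative property $(T)$ that is needed is proved as
well, and nothing deeper than the spectral theorem is quoted. The argument
covers Steinberg groups and gives Kazhdan constants slightly better than the
original ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
The purpose of this paper is to give a simple proof of the following theorem of
Ershov and Jaikin-Zapirain \cite[Theorem~1.1]{EJ}.

\begin{Theorem}\label{thm:main}
For every finitely generated associative ring $R$ with $1$ and every $n\geq 3$,
the group $EL_n(R)$ generated by the elementary $n\times n$ matrices over $R$
has property $(T)$.
\end{Theorem}

As in \cite{EJ}, the result is obtained for the Steinberg group $St_n(R)$, of
which $EL_n(R)$ is a quotient, and it is quantitative. If $R$ is generated by
$1$ and $d$ further elements, we show that the Kazhdan constant for the usual
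generators is at least
$$\frac{1}{9\,(6\sqrt{d+29}+\sqrt n)}$$
(see Theorem~\ref{thm:St}). For all $n$ and $d$ this exceeds the bound in
\cite[Theorem~6.2]{EJ}, and it has the same order of magnitude.

\subsection{Property $(T)$ for $EL_n(R)$: earlier proofs}
The case $R=\Z$ goes back to Kazhdan~\cite{Kazh}. Shalom~\cite{Sh1} divided the
problem for a general ring into two parts:
\begin{itemize}
\item[(I)] a unit vector which is almost fixed by all elementary matrices is
close to an invariant vector;
\item[(II)] a unit vector which is almost fixed by a suitable finite set is
almost fixed by all elementary matrices.
\end{itemize}
Part (II) follows from relative property $(T)$ for $(EL_2(R)\ltimes R^2,R^2)$.
This was proved with explicit constants by Burger~\cite{Bu} for $R=\Z$, by
Shalom~\cite{Sh1} for commutative rings, and by Kassabov~\cite{Ka2} in general.

For commutative rings, part (I) was settled by Shalom~\cite{Sh2} and
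Vaserstein~\cite{Va}, using a form of bounded generation. Ershov and
Jaikin-Zapirain proved it for all rings by developing the method of Dymara and
Januszkiewicz~\cite{DJ}. Their proof combines a study of representations of
nilpotent groups with a spectral criterion for graphs of groups. The graph
attached to $EL_n(R)$ lies exactly on the boundary of that criterion, so a
further series of estimates is required. The method was extended to other root
systems in \cite{EJK}.

The simplest earlier proof of Theorem~\ref{thm:main} known to us is due to
Mimura~\cite{Mi}. It quotes Kassabov's theorem for (II), passes to affine
actions by the Delorme--Guichardet theorem, and takes metric ultraproducts twice
to find a closest pair of fixed points of two subgroups. It yields no Kazhdan
constant. Recently Sauer and Schesler~\cite{SS}, following an idea of
Nitsche~\cite{Ni}, found another ultralimit argument, which applies when $n$ is
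sufficiently large.

\subsection{About the proof of Theorem~\ref{thm:main}}
We keep the division into (I) and (II), and we take from \cite{EJ} the
observation that $EL_n(R)$ is generated by six abelian subgroups arranged like
the roots of $A_2$. Given a unitary representation, let $Q_1,\ldots,Q_6$ be the
projections onto the orthogonal complements of their fixed spaces, in cyclic
order, and let $\Delta=Q_1+\cdots+Q_6$. With indices modulo $6$,
\begin{equation}\label{eq:square}
\begin{split}
\Delta^2={}&\sum_{k=1}^3(Q_k+Q_{k+3})^2\\
&+\sum_{k=1}^6\bigl(Q_{k-1}Q_{k+1}+Q_{k+1}Q_{k-1}+Q_k(Q_{k-1}+Q_{k+1})\bigr),
\end{split}
\end{equation}
since each of the $36$ products $Q_kQ_l$ occurs once on the right. Consider the
$k$th term of the second sum. On the kernel of $Q_k$ the projections $Q_{k-1}$
and $Q_{k+1}$ commute, so the term is non-negative. On the image of $Q_k$ it
equals $(Q_{k-1}+Q_{k+1})^2$, which is easily bounded away from zero. Hence
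$\Delta$ has a spectral gap, and this is (I).

Inequalities of the form $\Delta^2\geq\lambda\Delta$ are a standard route to
property $(T)$; see Ozawa~\cite{Oz1}. For sums of projections they also appear
in the theory of spin chains~\cite{Kn}. Sorting the terms of $\Delta^2$ by the
relative position of two roots is an idea of Kaluba, Kielak and Nowak
\cite{KKN,KK}. The closest computation to ours is in Ozawa's paper~\cite{Oz2},
where the non-commuting terms are controlled inside Heisenberg groups, for
commutative rings without $1$ and large $n$. In \cite{KKN,KK,Oz2} the operator
$\Delta$ is the Laplacian of a finite generating set, and the estimates need a
computer or an analysis of almost Mathieu operators. Our point is that this
difficulty disappears for the projections attached to whole root subgroups,
because $Q_k^2=Q_k$.

For (II) we follow the method of Burger, Shalom and Kassabov, in which subsets
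of the dual of $R^2$ are moved around by elementary matrices. The device of
moving different pieces of a set by different generators, which produces the
square roots in our bound, is Kassabov's \cite{Ka1,Ka2}. The proofs in
\cite{Sh1,Ka2} treat $\Z$ by a partition of the torus and then treat the
variables by a separate argument. We shorten this by using a single norm on the
dual of $R$, for which the integer $5$ behaves like one more variable.

\subsection{Organization of the paper}
Section~2 fixes notation. Parts (I) and (II) are proved in Sections~3 and~4,
which are independent of each other. They are combined in Section~5.

\section{Basic definitions}

\subsection{Fixed vectors and property $(T)$}
All groups are discrete, all representations are unitary, and
$[g,h]=ghg^{-1}h^{-1}$. Let $V$ be a representation of $G$. For a subgroup $H$
we write $V^H$ for its space of fixed vectors, $P_H$ for the orthogonal
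projection onto $V^H$, and $Q_H=1-P_H$.

If the actions of two subgroups $H$ and $K$ on $V$ commute, then
\begin{equation}\label{eq:commute}
P_HP_K=P_KP_H=P_{\la H,K\ra}.
\end{equation}
Indeed, $K$ preserves $V^H$ and so commutes with $P_H$. The self-adjoint
operator $P_H$ therefore preserves $V^K$ and so commutes with $P_K$.

\begin{Definition}
For $S\subseteq G$, the \emph{Kazhdan constant} $\kappa(G,S)$ is the infimum of
$\sup_{s\in S}\|sv-v\|$ over all unit vectors $v$ in all representations $V$
with $V^G=\{0\}$. The group $G$ has \emph{property $(T)$} if this constant is
positive for some finite $S$.
\end{Definition}

The Kazhdan constant cannot decrease when $G$ and $S$ are replaced by their
images under a homomorphism.

\subsection{Steinberg groups}
From now on $n\geq 3$, and $R$ is an associative ring generated by
$x_0=1,x_1,\ldots,x_d$.

\begin{Definition}
The group $St_n(R)$ has generators $E_{ij}(r)$, where $1\leq i\neq j\leq n$ and
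$r\in R$, and relations
\begin{itemize}
\item[(St1)] $E_{ij}(r)E_{ij}(s)=E_{ij}(r+s)$;
\item[(St2)] $[E_{ij}(r),E_{kl}(s)]=1$ for $j\neq k$, $i\neq l$;
\item[(St3)] $[E_{ij}(r),E_{jk}(s)]=E_{ik}(rs)$ for $i\neq k$.
\end{itemize}
A \emph{row subgroup} is generated by all $E_{ij}(r)$ with a given $i$, and a
\emph{column subgroup} by all $E_{ij}(r)$ with a given $j$.
\end{Definition}

Elementary matrices satisfy these relations, so $St_n(R)$ maps onto $EL_n(R)$.
We put
$$\Sigma=\{E_{ij}(x_t) : 1\leq i\neq j\leq n,\ 0\leq t\leq d\}.$$

\section{A spectral gap for $A_2$-systems}

Throughout this section $c=1-\frac1{\sqrt2}$.

\subsection{Groups of nilpotency class two}

\begin{Lemma}\label{lem:nil}
Let $H$ be generated by abelian subgroups $X$ and $Y$, and suppose that
$Z=[X,Y]$ is central in $H$. Then in every representation $V$ of $H$,
$$Q_XQ_Y+Q_YQ_X+Q_Z(Q_X+Q_Y)\geq c^2Q_Z.$$
\end{Lemma}

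\begin{proof}
For $x\in X$ let $Z_x=\la [x,y] : y\in Y\ra$, a central subgroup of $H$. Take a
maximal family of pairwise orthogonal nonzero subrepresentations, in each of
which some $Z_x$ has no nonzero fixed vectors. Let $W$ be the orthogonal
complement of their sum. For every $x$ the subrepresentation $Q_{Z_x}W$ is zero
by maximality, so $Z$ acts trivially on $W$. The inequality passes to orthogonal
sums, so there are two cases to consider.

\emph{Case 1: $Z$ acts trivially.} Then $Q_Z=0$, and $Q_X$ commutes with $Q_Y$
by \eqref{eq:commute}. The left-hand side is $2Q_XQ_Y\geq 0$.

\emph{Case 2: $V^{Z_x}=\{0\}$ for some $x\in X$.} Then $Q_Z=1$, and the
left-hand side is $(Q_X+Q_Y)^2$. It suffices to prove that $Q_X+Q_Y\geq c$.

The groups $Y$ and $xYx^{-1}$ lie in the abelian group $YZ$, and the subgroup
they generate contains $Z_x$. By \eqref{eq:commute}, their fixed spaces $V^Y$
and $xV^Y$ are orthogonal. Let $v\in V$, $u=P_Xv$ and $w=P_Yv$. Since $xu=u$ and
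$xw\perp w$,
$$2|\la u,w\ra|=|\la u,w+xw\ra|\leq\sqrt2\,\|u\|\|w\|.$$
Therefore
$$\|u+w\|^2\leq\bigl(1+\tfrac1{\sqrt2}\bigr)(\|u\|^2+\|w\|^2)
=\bigl(1+\tfrac1{\sqrt2}\bigr)\la u+w,v\ra.$$
It follows that $\|P_X+P_Y\|\leq 1+\frac1{\sqrt2}$, that is, $Q_X+Q_Y\geq c$.
\end{proof}

\begin{Remark}
The bound $1/\sqrt2$ for the cosine of the angle between $V^X$ and $V^Y$ is
\cite[Proposition~4.8]{EJ}, and the relation $xV^Y\perp V^Y$ is a variant of
\cite[Lemma~4.3]{EJ}.
\end{Remark}

\subsection{Six projections}
The next notion comes from \cite[subsection~5.4]{EJ}.

\begin{Definition}
An \emph{$A_2$-system} in a group $G$ is a family of abelian subgroups $X_{ij}$,
$1\leq i\neq j\leq 3$, which generate $G$ and have the following property:
whenever $\{i,j,k\}=\{1,2,3\}$, the group $X_{ij}$ equals $[X_{ik},X_{kj}]$ and
commutes with both $X_{ik}$ and $X_{kj}$.
\end{Definition}

\begin{Theorem}\label{thm:gap}
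Let $\{X_{ij}\}$ be an $A_2$-system in $G$, and let $V$ be a representation of
$G$ with $V^G=\{0\}$. Then
$$\sum_{i\neq j}\|Q_{X_{ij}}v\|^2\geq c^2\|v\|^2\quad\text{for all }v\in V.$$
\end{Theorem}

\begin{proof}
In the cyclic sequence
$$X_{12},\ X_{13},\ X_{23},\ X_{21},\ X_{31},\ X_{32}$$
each group is the commutator of its two neighbors and commutes with both. Let
$Q_1,\ldots,Q_6$ be the projections $Q_{X_{ij}}$ in this order, and let $\Delta$
be their sum. In \eqref{eq:square} the first sum is non-negative, and the $k$th
term of the second is at least $c^2Q_k$ by Lemma~\ref{lem:nil}. Thus
$$\Delta^2\geq c^2\Delta,$$
and the spectrum of the non-negative operator $\Delta$ lies in
$\{0\}\cup[c^2,\infty)$. Since $\ker\Delta=\bigcap V^{X_{ij}}=V^G=\{0\}$, the
spectral theorem gives $\Delta\geq c^2$. Finally,
$\la\Delta v,v\ra=\sum_k\|Q_kv\|^2$.
\end{proof}

\section{Relative property $(T)$ for rows and columns}

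\subsection{A norm on the dual of $R$}
Let $\Rhat$ be the compact group of additive homomorphisms $R\to\R/\Z$. For
$\chi\in\Rhat$ and $s\in R$ define $\chi s\in\Rhat$ by $(\chi s)(r)=\chi(sr)$.
Write $|\theta|\in[0,\frac12]$ for the distance from $\theta\in\R/\Z$ to $0$,
and set
$$N(\chi)=\max\bigl\{5^{-l}\,|\chi(x_{i_1}\cdots x_{i_l})| :
l\geq0,\ 1\leq i_1,\ldots,i_l\leq d\bigr\},$$
where the empty product is $1$. The maximum exists because there are finitely
many words of each length. The function $N$ is Borel and satisfies
$N(\chi\pm\psi)\leq N(\chi)+N(\psi)$. It vanishes only at $0$, since the words
span $R$ additively.

Put $s_0=5$ and $s_t=x_t$ for $1\leq t\leq d$.

\begin{Lemma}\label{lem:expand}
If $|\chi(1)|\leq\frac1{10}$, then $N(\chi s_t)\geq 5N(\chi)$ for some
$0\leq t\leq d$.
\end{Lemma}

\begin{proof}
If the maximum defining $N(\chi)$ is attained at the empty word, then
$N(\chi s_0)\geq|5\chi(1)|=5|\chi(1)|=5N(\chi)$. If it is attained at a word
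$x_tw$ of length $l\geq 1$, then
$N(\chi s_t)\geq 5^{-(l-1)}|\chi(x_tw)|=5N(\chi)$.
\end{proof}

\subsection{The estimate for rows and columns}
Up to the value of the constant, the following result is due to
Kassabov~\cite{Ka2}; see also \cite[Appendix~A]{EJ}.

\begin{Theorem}\label{thm:rel}
Let $v$ be a vector in a representation of $St_n(R)$, and let
$\eps=\max_{g\in\Sigma}\|gv-v\|$. For every row or column subgroup $C$,
$$\|Q_Cv\|\leq(6\sqrt{d+29}+\sqrt n)\,\eps.$$
\end{Theorem}

\begin{proof}
The map $E_{ij}(r)\mapsto E_{ji}(r)^{-1}$ is an isomorphism
$St_n(R^{\rm op})\to St_n(R)$ which exchanges rows with columns and takes
$\Sigma$ to $\Sigma^{-1}$. Permutations of the indices give automorphisms
preserving $\Sigma$. We may therefore assume that $C$ is the $n$th column.

Then $C$ is an image of the countable abelian group $R^{n-1}$, whose dual is
$\Omega=\Rhat^{\,n-1}$. By the spectral theorem for abelian groups
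\cite[Theorem~D.3.1]{BHV}, there is a unique projection-valued Borel measure
$\sfP$ on $\Omega$ such that, as operators,
$$\prod_{k<n}E_{kn}(r_k)=
\int_\Omega\exp\Bigl(2\pi\sqrt{-1}\sum_{k<n}\chi_k(r_k)\Bigr)\,d\sfP(\chi)
\quad\text{for all }r_k\in R,$$
and we have $\sfP(\{0\})=P_C$. Put $m(D)=\|\sfP(D)v\|$. Then $\mu=m^2$ is a
measure, and the quantity to be estimated is $m(\Omega\setminus\{0\})$.

For distinct $i,j<n$ and $s\in R$, let $\tau=\tau_{ij}(s)$ be the automorphism
of $\Omega$ which replaces $\chi_j$ by $\chi_j+\chi_is$ and keeps the other
coordinates. Conjugating the product above by $g=E_{ij}(s)$ replaces $r_i$ by
$r_i+sr_j$. By uniqueness of $\sfP$ we get $\sfP(\tau D)=g^{-1}\sfP(D)g$. Hence
$m(\tau D)=\|\sfP(D)gv\|$, and
\begin{equation}\label{eq:move}
m(D)\leq m(\tau_{ij}(s)D)+\|E_{ij}(s)v-v\|\quad\text{for every Borel set }D.
\end{equation}

Divide $\Omega\setminus\{0\}$ into four sets:
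\begin{align*}
A_1&=\{\chi : N(\chi_1)>2N(\chi_2)\},&
B&=\{\chi\notin A_1\cup A_2 : (\chi_1,\chi_2)\neq(0,0)\},\\
A_2&=\{\chi : N(\chi_2)>2N(\chi_1)\},&
F&=\{\chi\neq0 : \chi_1=\chi_2=0\}.
\end{align*}
Exchanging the indices $1$ and $2$ if necessary, assume that
$m(A_2)\leq m(A_1)$. Let $a=m(A_1)$ and $\delta=\eps\sqrt{d+29}$. The following
claim is proved below.

\begin{Claim}\label{claim}
We have
\begin{itemize}
\item[(a)] $a\leq m(B)+\eps$;
\item[(b)] $m(A_1\cup B)\leq a+\delta$;
\item[(c)] $m(F)\leq a+\eps\sqrt n$.
\end{itemize}
\end{Claim}

By (a), the triangle inequality in $\R^2$, and (b),
$$\sqrt2\,a\leq\sqrt{a^2+(m(B)+\eps)^2}\leq m(A_1\cup B)+\eps\leq a+\delta+\eps.$$
Since $\eps\leq\delta/5$ and $\sqrt2-1>2/5$, this forces $a\leq3\delta$.
Consequently
\begin{align*}
\|Q_Cv\|^2&=m(A_1\cup B)^2+m(A_2)^2+m(F)^2\\
&\leq(4\delta)^2+(3\delta)^2+(3\delta+\eps\sqrt n)^2
\leq(6\delta+\eps\sqrt n)^2.\qedhere
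\end{align*}
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
(a) For $\chi\in A_1$ we have
$\frac12N(\chi_1)<N(\chi_2+\chi_1)<\frac32N(\chi_1)$. Thus
$\tau_{12}(1)A_1\subseteq B$, and \eqref{eq:move} applies.

(b) Let $D_*$ be the set of $\chi\in A_1\cup B$ with $|\chi_1(1)|>\frac1{10}$.
As $2\sin\frac{\pi}{10}>\frac12$,
$$\eps^2\geq\|E_{1n}(1)v-v\|^2
=\int_\Omega\bigl|e^{2\pi\sqrt{-1}\chi_1(1)}-1\bigr|^2\,d\mu(\chi)
\geq\tfrac14\,m(D_*)^2.$$
Using Lemma~\ref{lem:expand}, divide the rest of $A_1\cup B$ into Borel sets
$D_0,\ldots,D_d$ according to the least $t$ with $N(\chi_1s_t)\geq5N(\chi_1)$.
Let $D_t'=\tau_{12}(s_t)D_t$. These sets are pairwise disjoint, because $t$ is
determined by $\chi_1$ and the maps do not change $\chi_1$. They lie in $A_2$:
for $\chi\in D_t$ we have $\chi_1\neq0$ and $N(\chi_2)\leq2N(\chi_1)$, so
$$N(\chi_2+\chi_1s_t)\geq5N(\chi_1)-2N(\chi_1)>2N(\chi_1).$$
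Since $E_{12}(s_0)=E_{12}(1)^5$, the bound for $D_*$ and \eqref{eq:move} give
$$m(D_*)\leq2\eps,\qquad m(D_0)\leq m(D_0')+5\eps,\qquad
m(D_t)\leq m(D_t')+\eps\quad(t\geq1).$$
By the triangle inequality in $\R^{d+2}$,
$$m(A_1\cup B)\leq m(D_0'\cup\cdots\cup D_d')+\eps\sqrt{4+25+d}
\leq m(A_2)+\delta\leq a+\delta.$$

(c) If $n=3$, then $F$ is empty. Otherwise divide $F$ into sets
$F_3,\ldots,F_{n-1}$ according to the least $i$ with $\chi_i\neq0$. The sets
$\tau_{i1}(1)F_i$ lie in $A_1$. They are pairwise disjoint, because the maps do
not change $\chi_3,\ldots,\chi_{n-1}$. Now \eqref{eq:move} and the triangle
inequality in $\R^{n-3}$ give $m(F)\leq a+\eps\sqrt{n-3}$.
\end{proof}

\section{Property $(T)$ for $EL_n(R)$}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\Sigma$ is finite and $EL_n(R)$ is a quotient of $St_n(R)$, it is enough
to prove the following.

\begin{Theorem}\label{thm:St}
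For every $n\geq3$,
$$\kappa(St_n(R),\Sigma)\geq\frac1{9\,(6\sqrt{d+29}+\sqrt n)}.$$
\end{Theorem}

\begin{proof}
Let $\calI_1=\{1\}$, $\calI_2=\{2\}$ and $\calI_3=\{3,\ldots,n\}$. For
$1\leq i\neq j\leq3$ put
$$X_{ij}=\la E_{pq}(r) : p\in\calI_i,\ q\in\calI_j,\ r\in R\ra.$$
We check that this is an $A_2$-system. Let $\{i,j,k\}=\{1,2,3\}$. By (St2),
$X_{ij}$ is abelian and commutes with $X_{ik}$ and $X_{kj}$. By (St2) and (St3),
the generators of $X_{ik}$ commute with those of $X_{kj}$ modulo $X_{ij}$, so
$[X_{ik},X_{kj}]\subseteq X_{ij}$. The relation
$E_{pq}(r)=[E_{pl}(r),E_{lq}(1)]$ with $l\in\calI_k$ gives the opposite
inclusion. The same relation with $l=1$ and $p,q\in\calI_3$ shows that the six
subgroups generate $St_n(R)$.

Let $v$ be a unit vector in a representation of $St_n(R)$ without nonzero
invariant vectors, and let $\eps=\max_{g\in\Sigma}\|gv-v\|$. For $i\neq j$ at
least one of $\calI_i$, $\calI_j$ is a singleton. Hence $X_{ij}$ lies in a row
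or column subgroup $C$, and $\|Q_{X_{ij}}v\|\leq\|Q_Cv\|$.
Theorems~\ref{thm:gap} and~\ref{thm:rel} now give
$$\Bigl(1-\frac1{\sqrt2}\Bigr)^2\leq\sum_{i\neq j}\|Q_{X_{ij}}v\|^2
\leq6\,(6\sqrt{d+29}+\sqrt n)^2\eps^2.$$
Since $\sqrt6/(1-\frac1{\sqrt2})<9$, the theorem follows.
\end{proof}

\subsection{Some concluding remarks}
The denominator in Theorem~\ref{thm:St} is at most $54\sqrt d+9\sqrt n+291$. The
one in \cite[Theorem~6.2]{EJ} is $8(12\sqrt{2d}+2\sqrt{3n}+36\sqrt2)$, which
exceeds $135\sqrt d+27\sqrt n+407$. We have not tried to optimize the numbers.

Theorem~\ref{thm:gap} holds for all $A_2$-systems. Together with the standard
inequality $\sup_{h\in H}\|hv-v\|\geq\sqrt2\,\|Q_Hv\|$ (see
\cite[Proposition~1.1.5]{BHV}), it gives
$\kappa(G,\bigcup X_{ij})\geq(1-\frac1{\sqrt2})/\sqrt3>\frac16$, compared with
$\frac18$ in \cite[Theorem~5.5]{EJ}. The general criterion of \cite{EJ} for
graphs of groups, and its applications to finitely presented covers and to
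Kac-Moody groups, are not reproved here.

\begin{thebibliography}{KKN}

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's property $(T)$}, New Math. Monogr. 11, Cambridge University
Press, 2008.

\bibitem[Bu]{Bu} M. Burger, \emph{Kazhdan constants for $SL(3,\Z)$},
J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings
and their automorphism groups}, Invent. Math. 150 (2002), 579--627.

\bibitem[EJ]{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property $(T)$ for
noncommutative universal lattices}, Invent. Math. 179 (2010), 303--347;
arXiv:0809.4095.

\bibitem[EJK]{EJK} M. Ershov, A. Jaikin-Zapirain and M. Kassabov,
\emph{Property $(T)$ for groups graded by root systems},
Mem. Amer. Math. Soc. 249 (2017), no. 1186.

\bibitem[KK]{KK} M. Kaluba and D. Kielak, \emph{Kazhdan constants for Chevalley
groups over the integers}, Rev. Mat. Iberoam. 41 (2025), 1253--1269.

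\bibitem[KKN]{KKN} M. Kaluba, D. Kielak and P. W. Nowak, \emph{On property $(T)$
for ${\rm Aut}(F_n)$ and $SL_n(\Z)$}, Ann. of Math. 193 (2021), 539--562.

\bibitem[Ka1]{Ka1} M. Kassabov, \emph{Kazhdan constants for $SL_n(\Z)$},
Internat. J. Algebra Comput. 15 (2005), 971--995.

\bibitem[Ka2]{Ka2} M. Kassabov, \emph{Universal lattices and unbounded rank
expanders}, Invent. Math. 170 (2007), 297--326.

\bibitem[Kazh]{Kazh} D. Kazhdan, \emph{Connection of the dual space of a group
with the structure of its closed subgroups}, Funct. Anal. Appl. 1 (1967),
63--65.

\bibitem[Kn]{Kn} S. Knabe, \emph{Energy gaps and elementary excitations for
certain VBS-quantum antiferromagnets}, J. Stat. Phys. 52 (1988), 627--638.

\bibitem[Mi]{Mi} M. Mimura, \emph{An alternative proof of Kazhdan property for
elementary groups}, arXiv:1611.00337.

\bibitem[Ni]{Ni} M. Nitsche, \emph{A computer-free property $(T)$ proof for
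high-rank ${\rm Aut}(F_n)$}, preprint, 2026.

\bibitem[Oz1]{Oz1} N. Ozawa, \emph{Noncommutative real algebraic geometry of
Kazhdan's property $(T)$}, J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem[Oz2]{Oz2} N. Ozawa, \emph{A substitute for Kazhdan's property $(T)$ for
universal nonlattices}, Anal. PDE 17 (2024), 2541--2560.

\bibitem[SS]{SS} R. Sauer and E. Schesler, \emph{Higher Brin--Thompson groups
are Kazhdan}, with an appendix by F. Fournier-Facio, arXiv:2610.09524.

\bibitem[Sh1]{Sh1} Y. Shalom, \emph{Bounded generation and Kazhdan's property
$(T)$}, Publ. Math. IH\'ES 90 (1999), 145--168.

\bibitem[Sh2]{Sh2} Y. Shalom, \emph{The algebraization of Kazhdan's property
$(T)$}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc.,
2006, 1283--1310.

\bibitem[Va]{Va} L. Vaserstein, \emph{Bounded reduction of invertible matrices
over polynomial rings by addition operations}, preprint.

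\end{thebibliography}

\end{document}
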